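# Counterexamples to the conjectures of Chari and Klee–Samper on $h$-vectors of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chari conjectured in 1997 that the $h$-vector of every coloop-free matroid is the degree sequence of an M-shellable multicomplex. We disprove this with an explicit matroid of corank three, the least possible corank. Its $h$-vector is not even the degree sequence of an M-partitionable multicomplex. We also show that the Klee–Samper conjecture, known up to rank four, fails in every rank at least five. On the other hand, every coloop-free matroid has a series extension that satisfies Chari's conjecture.

## 1. Introduction

A *multicomplex* is a finite nonempty order ideal $\Omega\subset\mathbb N^r$, whose elements we identify with monomials. Its *degree sequence* counts its elements by degree. It is *pure* if its maximal elements all have the same degree. Stanley [10] conjectured in 1977 that the $h$-vector of the independence complex of a matroid is the degree sequence of a pure multicomplex. We settle two strengthenings of this conjecture.

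A pure multicomplex is *M-partitionable* if it is a disjoint union of intervals $[v,w]$ with each $w$ maximal. It is *M-shellable* if, in addition, the intervals can be ordered so that every initial union is an order ideal.

**Chari's conjecture** [3, Conjecture 3]. *The $h$-vector of a coloop-free matroid is the degree sequence of an M-shellable multicomplex.*

**Previous results.** Chari's conjecture is known for:

- cographic matroids (Merino [8]);
- lattice path matroids (Alizadeh–Goodarzi–Yassemi [1]);
- truncations and Schubert matroids (Constantinescu–Kahle–Varbaro [4]).

Klee and Samper [7, Conjecture 3.10] proposed a different strengthening, recalled in Section 8, and proved it up to rank four. Stanley's conjecture is known in further cases, including corank two and matroids on at most nine elements [5]. See [9] for a recent account. I know of no earlier counterexample to either strengthening.

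**Theorem A.** *There is a representable coloop-free matroid of corank three whose $h$-vector is not the degree sequence of any M-partitionable multicomplex. In particular, Chari's conjecture is false.*

**Theorem B.** *The Klee–Samper conjecture fails for a binary matroid of rank five on eight elements, and in every larger rank.*

**Theorem C.** *Let $M$ be a coloop-free matroid on $\{1,\dots,n\}$. Replace each element $k$ by $a_k\geq1$ elements in series, where $a_k\ge a_1+\dots+a_{k-1}$. The resulting matroid satisfies Chari's conjecture, and hence Stanley's. Chari's conjecture also holds in corank at most two.*

Thus the corank in Theorem A and the rank in Theorem B are optimal. Stanley's conjecture itself is not decided here, since the proof of Theorem A needs the interval partition.

**Method.** Our setting has a parallel in the correspondence that Browder [2] uses to build shellable complexes from multicomplexes. It matches the join
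$$\Lambda(l;r_1,\dots,r_k)=\Delta^{l-1}*\partial\Delta^{r_1-1}*\dots*\partial\Delta^{r_k-1}$$
with the box of monomials having side lengths $r_1,\dots,r_k$, by peeling off one vertex and one variable at a time.

Our matroid complex is a union of such joins. We choose their parameters without small linear relations, which makes M-partitions rigid. Every box of an M-partition must then come from a join of simplex boundaries inside the matroid, and the partition must begin by peeling off single series classes in complete layers. Finally we show that two such layers cannot be stacked. The example is very large, and its constants are not optimized.

## 2. The matroid

Let $N$ be a matroid of rank $r$ on $E$, with positive integer weights $a_p$. Write $a(X)=\sum_{p\in X}a_p$ and $A=a(E)$. Replace each $p$ by $a_p$ parallel copies and take the dual. The result $M(N,a)$ is a series extension of $N^*$ of corank $r$. It is coloop-free if $N$ is loopless.

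A set is independent in $M(N,a)$ exactly when the classes that it does not contain entirely span $N$. Since $h(t)=\sum_I t^{|I|}(1-t)^{A-r-|I|}$, summed over independent sets, we get
$$(1-t)^r h(t)=\sum_{Y\text{ spanning }N}\ \prod_{p\in Y}(1-t^{a_p})\prod_{p\notin Y}t^{a_p}.\tag{1}$$

Through Section 7, let $q=2^{46}$ and let $N$ be the affine plane on $E=\mathbb F_q^2$. Each line has $q$ points, and each point lies on $q+1$ lines.

**Lemma 2.1.** *There are positive integers $U$ and $a_p$ $(p\in E)$ with the following properties.*

- **(W1)** *$0.9U\le a_p\le1.1U$ for all $p$.*
- **(W2)** *Every integer at most $A$ has at most one representation $\sum c_pa_p$ with $c\in\mathbb N^E$.*
- **(W3)** *For any points $e\ne f$, at least $197$ lines $\ell$ through $f$ satisfy $|a(\ell)-a(\ell')|>10U$ for every line $\ell'$ through $e$.*

*Proof.* Put $m=2^{23}$, so that $q=m^2$, and identify $E$ linearly with $\mathbb F_m^4$. Any four of the functionals
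$$p\mapsto p_0+p_1\theta+p_2\theta^2+p_3\theta^3\qquad(\theta\in\mathbb F_m)$$
are linearly independent.

Every nonzero $\mathbb F_m$-linear functional on $E$ is the trace of a nonzero $\mathbb F_q$-linear functional. So it is constant on the lines of one direction, and takes every value $m$ times on each other line. The functionals constant along a given direction form a two-dimensional space. We can therefore choose $\varphi_1,\dots,\varphi_{200}$ from the displayed family with distinct directions.

Choose bijections $\psi_i:\mathbb F_m\to\{\pm k:(i-1)m/2<k\le im/2\}$. Put $n=q^2$ and choose a bijection $\iota:E\to\{0,\dots,n-1\}$. Set $W=400000m$, $D=(2n+1)^n$, $U=DW$, and
$$a_p=D\Big(W+\sum_{i=1}^{200}\psi_i(\varphi_i(p))\Big)+(2n+1)^{\iota(p)}.$$

The inner sum has absolute value at most $W/20$, which gives (W1). If $\sum c_pa_p\le A$, then every $c_p\le2n$. The $c_p$ are then the base-$(2n+1)$ digits of this sum modulo $D$, which gives (W2).

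Put $\chi(\ell)=\psi_i(\varphi_i(\ell))$ if $\ell$ has the direction of $\varphi_i$, and $\chi(\ell)=0$ for all other lines. The values of each $\psi_i$ sum to zero, so
$$0<a(\ell)-Dq(W+\chi(\ell))<D.$$
Lines with different values of $\chi$ therefore differ in weight by at least $D(q-1)>10U$. If $e\neq f$, then $\varphi_i(e)\ne\varphi_i(f)$ for at least $197$ indices $i$. For each of these, the line through $f$ in the $i$th direction has a value of $\chi$ taken by no line through $e$. This gives (W3). ∎

We prove Theorem A for $M=M(N,a)$. Subtracting the collinear sets $Y$ from the sum over all $Y$ turns (1) into
$$(1-t)^3h(t)=1-\sum_\ell t^{A-a(\ell)}+q\sum_pt^{A-a_p}-\kappa t^A,\tag{2}$$
where $\kappa=q^3-q^2-q+1$. Thus $h$ has degree $A-3$, and $h_j=\binom{j+2}2$ for $j<A-1.1qU$.

**Assume from now on that $h$ is the degree sequence of an M-partitionable multicomplex $\Omega$.** Since $h_1=3$, we may take $\Omega\subset\mathbb N^3$. It contains every monomial of degree less than $A-1.1qU$. It is partitioned into *boxes*
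$$[l_1,u_1)\times[l_2,u_2)\times[l_3,u_3),\qquad u_1+u_2+u_3=A.$$
We call $l$ and $u$ the lower and upper corners of the box.

## 3. From boxes to sets

**Lemma 3.1.** *For each box there is a unique partition*
$$E=B_1\sqcup B_2\sqcup B_3\sqcup S_1\sqcup S_2\sqcup S_3$$
*with $l_i=a(B_i)$ and $u_i-l_i=a(S_i)$. The $S_i$ are nonempty, and no line meets all three.*

*Proof.* Write $r_i=u_i-l_i$. Putting $z=1/t$ in (2) gives
$$\sum_{\text{boxes}}\prod_{i=1}^3(z^{r_i}-1)=z^A-\sum_\ell z^{a(\ell)}+q\sum_pz^{a_p}-\kappa.\tag{3}$$

Let $r$ be a side length, so $0<r<A$. If $r$ is not a weight $a_p$, then $z^r$ has nonpositive coefficient on the right. The term $+z^r$ on the left must then be cancelled, so $r$ is a sum of two side lengths. By induction, every side length lies in the monoid generated by the weights.

If $l_i>0$, decrease the $i$th coordinate of $l$ by one. The resulting point lies in another box, whose corners satisfy $l_i=u_i'=l_i'+r_i'$. By induction, every $l_i$ lies in the same monoid.

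The six numbers $l_i,r_i$ sum to $A$. By (W2), their coefficient vectors sum to $(1,\dots,1)$. This gives the partition.

Distinct subsets of $E$ have distinct weights. So (3), with its right side written as in (1), lifts to an identity in independent variables:
$$\sum_{\text{boxes}}\prod_{i=1}^3\Big(\prod_{p\in S_i}z_p-1\Big)=\sum_{Y\text{ not collinear}}\ \prod_{p\in Y}(z_p-1).$$
Substitute $z_p=1+y_p$. Every summand on the left has nonnegative coefficients, and contains $y_py_{p'}y_{p''}$ for each $(p,p',p'')\in S_1\times S_2\times S_3$. No such triple can therefore be collinear. ∎

For a box $b$, call $B(b)=(B_1,B_2,B_3)$ its *base* and the sets $S_i(b)$ its *sides*. Inclusions and intersections of triples are taken componentwise.

A triple $Q=(Q_1,Q_2,Q_3)$ of subsets of $E$, not necessarily disjoint, is *admissible* if at least $3q/2$ points lie outside $Q_1\cup Q_2\cup Q_3$. A box *covers* $Q$ if
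$$B_i\subseteq Q_i\quad\text{and}\quad S_i\not\subseteq Q_i\qquad(i=1,2,3).$$
Every box covers its own base.

**Lemma 3.2.** *Every admissible triple is covered by exactly one box.*

*Proof.* We have
$$\sum_{\text{boxes}}\prod_i(x_i^{l_i}-x_i^{u_i})=\prod_i(1-x_i)\sum_{v\in\Omega}x^v.$$
The right side is $1$ plus terms of degree at least $A-1.1qU$. Each exponent on the left is $(a(T_1),a(T_2),a(T_3))$ for a unique triple $T$ of disjoint sets.

Sum the coefficients belonging to all such triples $T\subseteq Q$. Their degrees are at most $A-1.35qU$, so the right side contributes $1$. A box contributes
$$\prod_i\big(\mathbf 1[B_i\subseteq Q_i]-\mathbf 1[B_i\cup S_i\subseteq Q_i]\big),$$
which is $1$ if it covers $Q$ and $0$ otherwise. ∎

We use this uniqueness repeatedly without comment.

Three-colourings of planes with no three-coloured line are classical [6]. We need a version that allows uncoloured points.

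**Lemma 3.3.** *Let $S_1,S_2,S_3$ be the sides of a box.*

*(a) Suppose the sides contain all but at most six points of $E\setminus L$, where $L$ is a line. If exactly one side lies in $L$, then that side is a singleton.*

*(b) If the sides contain all but at most six points of $E$, then one side is a singleton or two sides lie in a common line.*

*Proof.* We first show:

$(*)$ Let $e,f\in S_3$ be distinct and span the line $L$. If fewer than $q/4$ points lie outside $L\cup S_1\cup S_2$, then $S_1\subseteq L$ or $S_2\subseteq L$.

Form a bipartite graph on the $q$ other lines through $e$ and the $q$ other lines through $f$. Its edges are the points of $(S_1\cup S_2)\setminus L$. All degrees exceed $q/2$, so the graph is connected. By Lemma 3.1, the edges at any vertex belong to the same side. Hence all edges do. This proves $(*)$, and (a) follows.

For (b), assume $|S_1|\ge|S_2|\ge|S_3|\ge2$. If $|S_3|\le q/5$, then $(*)$ puts $S_2$ on every line spanned by two points of $S_3$. Since $|S_2|\geq 2$, the set $S_2\cup S_3$ is collinear.

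Now suppose $|S_3|>q/5$ and $S_2\cup S_3$ is not collinear. Call a line *mixed* if it meets both $S_2$ and $S_3$. It then has at least $q-6$ points in their union.

Fix a mixed line. One of the two sets has at least $q/5$ points on it. Either the other set has a point off the line, or the other set lies in the line and the first has a point off it. In both cases some point lies on at least $q/5$ mixed lines. Hence $|S_2\cup S_3|\ge q(q-7)/5$, and $|S_1|\geq|S_2|\ge q^2/11$.

For nonempty $X\subseteq E$, counting pairs gives
$$\sum_\ell\big(|\ell\cap X|-|X|/q\big)^2=q|X|-|X|^2/q.$$
So at most $q^3/|X|$ lines miss $X$. Every line meeting $S_3$ misses $S_1$ or $S_2$, so at most $22q$ lines meet $S_3$. But any $23$ points meet at least $23(q+1)-\binom{23}2>22q$ lines, a contradiction. ∎

## 4. Boxes along a line

A set $X$ *almost contains* a line $\ell$ if $|\ell\setminus X|\le8$. A triple is *$e$-tame* if every line almost contained in one of its components passes through the point $e$. Tameness and admissibility pass to subtriples.

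A *state* is a triple $\sigma$ of disjoint sets, each with at most two points. Write $V(\sigma)$ for their union. A state is *clean* if the following holds for every $e\notin V(\sigma)$: the box covering any admissible $e$-tame triple $Q\supseteq\sigma$ has base containing $\sigma$. The empty state is clean.

Fix a clean state $\sigma$ and a line $L$, and put $\sigma^L=(\sigma_1\cup L,\sigma_2\cup L,\sigma_3\cup L)$. An *$L$-box* is a box with $\sigma\subseteq B\subseteq\sigma^L$. The triple $\sigma^L$ is admissible, and it is $e$-tame for every $e\in L$. So for every triple $Q\supseteq\sigma$, the box covering $Q\cap\sigma^L$ is an $L$-box. Denote it by $b_L(Q)$.

There are three kinds of $L$-box.

- **The exit box** $b^*$ is the box covering $\sigma^L$. It is the only $L$-box with no side contained in $L$. Write $\sigma^*=B(b^*)$.
- **A rod** has two sides in $L$. By Lemma 3.1, its third side is $E\setminus(L\cup V(\sigma))$.
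- **A plate** has exactly one side $S_d$ in $L$. By Lemma 3.3(a), $S_d=\{g\}$. We call $g$ its *thin point* and $d$ its *direction*. A line through $g$ meets at most one of the other sides, so each of those sides almost contains a line through $g$ other than $L$.

**Lemma 4.1.** *Let $Q\supseteq\sigma$ be $e$-tame and let $b=b_L(Q)$. Then $b$ covers $Q$ in each of these cases:*

*(a) $b$ is a rod;*

*(b) $e\in L$, and $b$ is a plate whose thin point is not $e$.*

*Proof.* A side $S_i\subseteq L$ is not contained in $Q_i$, because $b$ covers $Q\cap\sigma^L$. Every other side almost contains a line missing $e$, so by tameness it is not contained in a component of $Q$. ∎

**Lemma 4.2.** *For each direction $d$, the set $\sigma_d^*\setminus\sigma_d$ has an ordering $e_1,\dots,e_k$ such that the plates of direction $d$ are exactly $P_1,\dots,P_k$, where*
$$S_d(P_j)=\{e_j\},\qquad B_d(P_j)=\sigma_d\cup\{e_1,\dots,e_{j-1}\}.$$
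*In particular, distinct plates, of any directions, have distinct thin points.*

*Proof.* Take $d=3$. For $R\subseteq L$, put $Q(R)=(\sigma_1\cup L,\sigma_2\cup L,\sigma_3\cup R)$. The boxes covering at least one $Q(R)$ are exactly $b^*$ and the plates of direction $3$.

Start with $R_0=\varnothing$. If $Q(R_{j-1})$ is covered by a plate, call it $P_j$, call its thin point $e_j$, and put $R_j=R_{j-1}\cup\{e_j\}$. Since $e_j\notin R_{j-1}$, we eventually reach a triple $Q(R_k)$ covered by $b^*$.

We show by induction on $j$ that the box $b$ covering $Q(R_j)$ has $B_3(b)=\sigma_3\cup R_j$. Otherwise $B_3(b)=\sigma_3\cup R$ with $R\subsetneq R_j$. Let $i$ be least with $e_i\notin R$. Both $b$ and $P_i$ cover $Q(R)$, so $b=P_i$. But $P_i$ does not cover $Q(R_j)$.

It follows that $P_1,\dots,P_k,b^*$ cover every $Q(R)$, so there are no other plates of direction $3$. The last assertion holds because the components of $\sigma^*$ are disjoint. ∎

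We call $e_1,\dots,e_k$ the *list* of $(\sigma,L,d)$.

## 5. Layers

Let $P$ be a plate with base $\tau$ and thin point $e$. For notation, take its direction to be $3$. Call $P$ *protected* if every admissible $e$-tame triple $Q\supseteq\tau$ with $Q_3=\tau_3\cup\{e\}$ is covered by a box with $e\in B_3$.

**Lemma 5.1.** *If $e$ is not last in its list, then $P$ is protected.*

*Proof.* Let $Q$ be as in the definition and put $b=b_L(Q)$. Obtain $Q'$ from $Q\cap\sigma^L$ by removing $e$ from the third component. The plate $P$ covers $Q'$ but not $Q\cap\sigma^L$. Hence $b\ne P$, and $b$ does not cover $Q'$. This forces $e\in B_3(b)$.

In particular, $e$ is not a thin point of $b$. Also $b\ne b^*$, because the next point of the list lies in $\sigma_3^*\setminus Q_3$. By Lemma 4.1, $b$ covers $Q$. ∎

The *rays* of $P$ are the nonempty sets $\ell\cap(S_1(P)\cup S_2(P))$, where $\ell$ is a line through $e$. A ray is *ordinary* if $\ell\neq L$. There are $q$ ordinary rays, and each is its line with at most seven points removed.

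A *node* is an ordered partition $(\mathcal X,\mathcal G,\mathcal Y)$ of the set of rays, with $\mathcal G\neq\varnothing$. Its associated triple is
$$H=\Big(\tau_1\cup\bigcup\mathcal X,\ \tau_2\cup\bigcup\mathcal Y,\ \tau_3\Big).$$
The node is *active* if $\mathcal G$ contains at least two ordinary rays, and both $\mathcal X\cup\mathcal G$ and $\mathcal G\cup\mathcal Y$ contain at least $20$ rays.

**Lemma 5.2.** *If $P$ is protected, there is a finite binary tree of nodes with root $(\varnothing,\{\text{all rays}\},\varnothing)$ and the following properties.*

- *The inactive nodes of the tree are its leaves.*
- *Each active node has a box with base $H$ and sides $\bigcup\mathcal G_1$, $\bigcup\mathcal G_2$, $\{e\}$, in that order, where $\mathcal G=\mathcal G_1\sqcup\mathcal G_2$.*
- *The children of that node are $(\mathcal X,\mathcal G_1,\mathcal G_2\cup\mathcal Y)$ and $(\mathcal X\cup\mathcal G_1,\mathcal G_2,\mathcal Y)$.*

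*Proof.* We build the tree from the root. Consider an active node whose ancestors already have their boxes. Let $H^+$ be $H$ with $e$ added to the third component.

The triple $H^+$ misses two ordinary rays, so it is admissible. It is also $e$-tame. Indeed, a line missing $e$ meets at least $19$ of the lines whose rays are outside $\mathcal X$, and at most seven of these intersection points lie in $L\cup V(\sigma)$. So $H_1$ does not almost contain that line. The same argument applies to $H_2$, and $H_3^+\subseteq L\cup V(\sigma)$.

Let $b$ cover $H$, and put $B=B(b)$. Cleanness gives $B\supseteq\sigma$.

*First, $B\supseteq\tau$.* It suffices to show that $b'=b_L(B)$ equals $P$. Suppose not. We have $b'\ne b^*$, since $e\in\sigma_3^*\setminus B_3$. By Lemmas 4.1 and 4.2, $b'$ covers $B$, so $b'=b$. Thus $b'$ is an $L$-box covering $H$, and so it covers $H\cap\sigma^L$. But $P$ covers that triple too, a contradiction.

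*Second, $B=H$.* Follow the path from the root to our node. Let $c$ be the box of a proper ancestor, and suppose $B(c)\subseteq B$, as holds at the root. By symmetry, assume the next step of the path adds $S_1(c)$ to the first component.

Then $c$ does not cover $H$. So $c\neq b$, and $c$ does not cover $B$. Hence $S_i(c)\subseteq B_i\subseteq H_i$ for some $i$. Here $i\neq3$ because $e\notin H_3$. Also $i\ne2$, because $S_2(c)$ contains the rays in the set $\mathcal G$ of our node. Thus $S_1(c)\subseteq B_1$, and the triple of the next node on the path lies in $B$. Continuing gives $B=H$.

*Finally, the sides.* By protection, $b$ does not cover $H^+$. So $S_3(b)\subseteq\tau_3\cup\{e\}$, which forces $S_3(b)=\{e\}$. The other two sides partition $\bigcup\mathcal G$, and no ray meets both by Lemma 3.1. This gives $\mathcal G_1$ and $\mathcal G_2$. The construction terminates because $\mathcal G$ shrinks at each step. ∎

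We call this tree the *layer* of $P$.

## 6. Two layers must occur

**Lemma 6.1.** *Let $\sigma$ be a clean state. There are a line $L$, a direction $d$, and a nonempty initial segment $\alpha$ of the list of $(\sigma,L,d)$ with the following properties. Let $e\notin\alpha$, and let $Q\supseteq\sigma$ be admissible and $e$-tame.*

*(i) If $|\alpha|\le2$ and $\alpha\not\subseteq Q_d$, then the box covering $Q$ has $B\supseteq\sigma$ and $S_d\subseteq\alpha$.*

*(ii) If $Q_d=\sigma_d$, then the box covering $Q$ has $B\supseteq\sigma$.*

*Proof.* By cleanness, the box $c$ covering $\sigma$ has base $\sigma$. Lemma 3.3(b) leaves two cases.

**Case 1: no two sides of $c$ lie in a common line.** Then some side $S_d(c)$ is a singleton $\{g\}$, and each other side almost contains at least two lines through $g$. Take any line $L$ through $g$ and put $\alpha=\{g\}$. The box $c$ is the first plate of direction $d$. Of two lines through $g$, at least one misses $e$. So $c$ covers $Q$ whenever $g\notin Q_d$. This proves (i) and (ii).

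**Case 2: two sides of $c$ lie in a line $L$.** Then $c$ is a rod. Since $c\ne b^*$, it does not cover $\sigma^*$, so one of its sides lies in the corresponding component of $\sigma^*$. Permute coordinates so that
$$\alpha:=S_3(c)\subseteq\sigma_3^*,\qquad \beta:=S_1(c),\qquad \alpha\cup\beta=L\setminus V(\sigma).$$
Take $d=3$.

*Claim.* Let $T\supseteq\sigma$ be any triple with $\alpha\not\subseteq T_3$, and let $b=b_L(T)$. Then $S_3(b)\subseteq\alpha$. If $b\ne c$, then also $\beta\subseteq T_1$.

This is clear if $b=c$. Otherwise $c$ does not cover $B(b)$, and the only possible reason is $\beta\subseteq B_1(b)$. So $\beta\subseteq T_1$, and the sides of $b$ meet $L$ only in $\alpha$. If $S_3(b)\not\subseteq L$, then $b$ covers
$$\big(\sigma_1\cup(L\setminus S_1(b)),\ \sigma_2\cup(L\setminus S_2(b)),\ \sigma_3\cup L\big).$$
So does $b^*$, since $\sigma_1^*$ and $\sigma_2^*$ are disjoint from $\alpha$. Hence $b=b^*$, contradicting $\alpha\not\subseteq T_3$. The claim follows.

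Applying the claim to the triples $Q(R_j)$ of Lemma 4.2 with $j<|\alpha|$ shows that $\alpha$ is an initial segment of the list.

For (i), put $b=b_L(Q)$. By the claim, $S_3(b)\subseteq\alpha$. If $b$ is a rod, it covers $Q$ by Lemma 4.1(a). Otherwise $b$ is a plate with thin point in $\alpha$, and $\beta\subseteq Q_1$. As $|L\setminus\beta|\le8$, tameness gives $e\in L$. Then $b$ covers $Q$ by Lemma 4.1(b).

For (ii), by (i) we may assume $|\alpha|\ge3$. We are again done if $b_L(Q)$ is a rod. Otherwise the claim and $Q_3=\sigma_3$ show that it is the first plate $P_1$, with thin point $e_1\in\alpha$. This plate is protected by Lemma 5.1, so it has a layer.

Walk down this layer from the root, keeping $H\subseteq Q$. If the box at an active node does not cover $Q$, then $S_1\subseteq Q_1$ or $S_2\subseteq Q_2$, and we pass to a child whose triple lies in $Q$. By tameness, only the rays on $L$ and on the line through $e_1$ and $e$ can lie in a component of $Q$. So every node reached has $|\mathcal X\cup\mathcal Y|\le2$ and is active. The walk therefore ends at a box covering $Q$, and its base contains $\sigma$. ∎

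**Proposition 6.2.** *After a permutation of coordinates, there are protected plates $P$ and $P'$ of direction $3$, with distinct thin points $e$ and $f$, such that*
$$B_3(P)=\varnothing,\qquad B_3(P')=\{e\}.$$
*Each plate is taken relative to its own clean state and line.*

*Proof.* Start with the empty state $\sigma^0$. Given a clean state $\sigma^j$, take $L_j,d_j,\alpha_j$ from Lemma 6.1. Stop if $|\sigma^j_{d_j}\cup\alpha_j|\ge3$. Otherwise obtain the state $\sigma^{j+1}$ by adding $\alpha_j$ to component $d_j$.

The new state is clean. To see this, let $g\notin V(\sigma^{j+1})$, and let $b$ cover an admissible $g$-tame triple $Q\supseteq\sigma^{j+1}$. Then $B(b)\supseteq\sigma^j$. If $\alpha_j\not\subseteq B_{d_j}(b)$, Lemma 6.1(i) applied to $B(b)$ gives $S_{d_j}(b)\subseteq\alpha_j\subseteq Q_{d_j}$. This is impossible because $b$ covers $Q$.

The process stops at some index $k$, and we may assume $d_k=3$. Concatenate the segments $\alpha_j$ with $j\le k$ and $d_j=3$. This gives a sequence of at least three distinct points. By Lemma 4.2, each is the thin point of a plate whose set $B_3$ consists of the preceding points. We show that the first two plates are protected.

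Let $g\in\alpha_j$ be one of the first two points. If $g$ is not last in $\alpha_j$, apply Lemma 5.1. Otherwise $j<k$. Let $Q$ be a triple as in the definition of protection for this plate. Then $Q\supseteq\sigma^{j+1}$ and $Q_3=\sigma_3^{j+1}$.

Choose the largest $i\le k$ with $Q\supseteq\sigma^i$. Then $i>j$, so $g\in\sigma_3^i$ and $g\notin\alpha_i$. If $i<k$, Lemma 6.1(i) applies at $\sigma^i$. If $i=k$, then $Q_3=\sigma_3^k$ and Lemma 6.1(ii) applies. In either case the box covering $Q$ has base containing $\sigma^i$, and so has $g\in B_3$. ∎

## 7. Proof of Theorem A

Consider either of the layers of $P$ and $P'$, and let $\tau$ be the base of its plate. Order its rays $\rho_1,\dots,\rho_s$ so that $\mathcal G_1$ precedes $\mathcal G_2$ at every active node. The sets $\mathcal G$ at the leaves divide this sequence into consecutive blocks. Put
$$\xi_j=a(\tau_1)+a(\rho_1)+\dots+a(\rho_j).$$

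If $\rho_j$ and $\rho_{j+1}$ lie in different blocks, they are separated at an active node. The box of that node has upper corner
$$(\xi_j,\ A-\zeta-\xi_j,\ \zeta),\tag{4}$$
where $\zeta=a_e$ for $P$ and $\zeta=a_e+a_f$ for $P'$.

Each block lies among the first $19$ rays, lies among the last $19$ rays, or contains at most one ordinary ray. Call $\rho_j$ *regular* if $20\le j\le s-19$ and its block consists only of ordinary rays. A regular ray is a block by itself. At most $40$ rays are not regular.

For regular $\rho_j$, call $[\xi_{j-1},\xi_j]$ a *lower interval* if it comes from $P$, and an *upper interval* if it comes from $P'$. All these intervals have lengths between $0.8qU$ and $1.1qU$.

**Step 1. If $[\xi,\xi']$ is a lower interval, then no endpoint of an upper interval lies in $(\xi,\xi'-a_f)$.**

Let $\rho$ be the ray of the lower interval, and let $H$ be the triple of its leaf. Put
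$$v=(a(H_1),a(H_2),0)=(\xi,\ A-a_e-\xi',\ 0).$$
The boxes separating $\rho$ from its two neighbours belong to ancestors of this leaf, so their lower corners are at most $v$. By (4), they contain $v-(1,0,0)$ and $v-(0,1,0)$ respectively, and neither contains $v$.

Any box containing $v$ would therefore have lower corner $v$. By (W2), its base would be $H$. Its three sides would then lie in the collinear set $\rho\cup\{e\}$, contrary to Lemma 3.1. Hence $v\notin\Omega$.

If $\eta$ is an endpoint of an upper interval, then (4) gives
$$(\eta-1,\ A-a_e-a_f-\eta-1,\ 0)\in\Omega.$$
When $\xi<\eta<\xi'-a_f$, this point is at least $v$ in every coordinate. That is impossible in an order ideal.

**Step 2. For one of the lines $\ell\ni f$ in (W3), the ray is regular and its upper interval lies in the union of the lower intervals.**

The part of $[0,A]$ outside the lower intervals consists of at most three intervals. Their total length is the weight of at most $40$ rays, the base of $P$, and $e$. So it is at most $1.1U(41q+6)<46qU$. These three intervals therefore meet at most $46/0.8+6<64$ upper intervals.

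At most $41$ lines through $f$ have no regular ray. Since $64+41<197$, a line $\ell$ as claimed exists. Let $[\eta,\eta']$ be its upper interval.

**Step 3. The contradiction.**

The interval $[\eta,\eta']$ lies in one run of consecutive lower intervals. By Step 1, there are endpoints $\xi,\xi'$ of intervals in this run with
$$0\le\xi-\eta\le a_f,\qquad0\le\xi'-\eta'\le a_f.$$
Thus $\xi'-\xi$ differs from $\eta'-\eta$ by at most $1.1U$. All interval lengths lie in $[0.8qU,1.1qU]$, so $[\xi,\xi']$ is exactly one lower interval. It belongs to some line $\ell'$ through $e$.

An ordinary ray is its line with at most seven points removed. Therefore
$$|a(\ell)-a(\ell')|\le1.1U+7.7U<10U,$$
contradicting (W3). So $\Omega$ does not exist, and Theorem A is proved. ∎

## 8. Proof of Theorem B

Let $M$ be a matroid with a basis $B$. For an independent set $I$ disjoint from $B$, put $\Gamma_I=(M/I)|_B$. The Klee–Samper conjecture asserts, among other things, that there is a pure multicomplex $\mathcal F$, with variables indexed by the elements outside $B$, such that for every such $I$:

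(a) exactly $h_j(\Gamma_I)$ monomials of $\mathcal F$ have support $I$ and degree $|I|+j$;

(b) the restriction of $\mathcal F$ to the variables in $I$ is pure.

Here (a) is condition 3 of [7, Conjecture 3.10]. Statement (b) follows from its condition 4, which identifies this restriction with the pure multicomplex assigned to $M|_{B\cup I}$.

Let $B=\{b_1,\dots,b_5\}$ be a basis of $\mathbb F_2^5$, and adjoin
$$x=b_2+b_3+b_4+b_5,\quad y=b_1+b_3+b_4+b_5,\quad z=b_1+b_2+b_4+b_5.$$
The set $\{x,y,z\}$ is independent, and the construction is symmetric in these three elements. Omitting trailing zeros, we have:

| $I$ | $\Gamma_I$ | $h(\Gamma_I)$ |
|---|---|---|
| $\{x\}$ | a four-element circuit and a coloop | $(1,1,1,1)$ |
| $\{x,y\}$ | $U_{3,4}$ with one element doubled in parallel | $(1,2,2,2)$ |
| $\{x,y,z\}$ | $U_{1,3}\oplus U_{1,2}$ | $(1,3,2)$ |

Suppose $\mathcal F$ exists. Its restriction to $x,y$ is pure of degree five. It contains $x^4$ and $y^4$, but not $x^5$ or $y^5$, so it contains $x^4y$ and $xy^4$. The two degree-four monomials with support $\{x,y\}$ are therefore $x^3y$ and $xy^3$. Hence $x^2y^2\notin\mathcal F$, and likewise $x^2z^2,y^2z^2\notin\mathcal F$.

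By the last row of the table, $\mathcal F$ contains all of $x^2yz$, $xy^2z$ and $xyz^2$. Purity now forces it to contain $x^3yz$, $xy^3z$ and $xyz^3$. But (a) allows only two degree-five monomials of full support, a contradiction.

Adding coloops to $B$ leaves these $h$-vectors unchanged and gives a counterexample in every larger rank. ∎

## 9. Proof of Theorem C

We build the multicomplex by peeling, which resembles the induction in [2]. The gluing step is the one used in [4, Section 2], where it requires a compatibility condition. We show that rapidly growing weights guarantee this condition for every matroid.

Let $N$ be a matroid of rank $r$ on an ordered set $E$, in which each weight is at least the sum of all earlier weights. Write $h_N$ for the $h$-polynomial of $M(N,a)$. By (1), loops of $N$ do not affect $h_N$.

Define $\Omega(N)\subset\mathbb N^r$ recursively, always deleting loops first. For $r=0$, take a single point. Otherwise let $F$ be the parallel class of the largest element, and put
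$$\Omega(N)=\Big(\Omega(N/F)\times[0,a(F))\Big)\ \sqcup\ \Big((0,\dots,0,a(F))+\Omega(N\setminus F)\Big).\tag{5}$$
Omit the second part if $N\setminus F$ has rank less than $r$.

With the same convention, splitting (1) according to whether $Y$ meets $F$ gives
$$h_N=(1+t+\dots+t^{a(F)-1})h_{N/F}+t^{a(F)}h_{N\setminus F}.$$
By induction, $\Omega(N)$ has degree generating function $h_N$. For loopless $N$, it is a disjoint union of boxes whose top elements all have degree $a(E)-r$.

Recall that a matroid $N'$ on $E$ is a *quotient* of $N$ if every flat of $N'$ is a flat of $N$.

**Claim.** *If $N'$ is a quotient of $N$ of rank $r'$, then projection to the first $r'$ coordinates maps $\Omega(N)$ into $\Omega(N')$.*

We use induction on $|E|$. We may assume that $N$ is loopless and $0<r'<r$, since $r'=r$ implies $N'=N$. Let $e$ be the largest element, let $F$ be its parallel class in $N$, and let $v\in\Omega(N)$. Since $N/F$ is a quotient of $N\setminus F$, induction and (5) give
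$$(v_1,\dots,v_{r-1})\in\Omega(N/F).\tag{6}$$

The matroid $N'/F$ is a quotient of $N/F$. If $e$ is a loop of $N'$, then $\Omega(N')=\Omega(N'/F)$, and induction applied to (6) finishes the proof.

Otherwise $N'/F$ has rank $r'-1$, and induction gives $(v_1,\dots,v_{r'-1})\in\Omega(N'/F)$. The degree bound in (6) gives $v_{r'}<a(E\setminus F)\le a_e$. Up to loops, $N'/F$ is the contraction of $N'$ by its own parallel class of $e$. So $(v_1,\dots,v_{r'})$ lies in the first part of (5) for $N'$. This proves the claim.

In particular, $\Omega(N\setminus F)$ projects into $\Omega(N/F)$ whenever the second part of (5) is present. List the boxes of the first part of (5) before those of the second, each in its recursive order. By induction, every initial union is an order ideal. All top elements have the same degree, so this is an M-shelling. Taking $N=M^*$ proves the first assertion of Theorem C.

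If $r\le2$, the required projection property holds for arbitrary weights. For $r=1$, the second part of (5) is absent. For $r=2$, we have $\Omega(N/F)=[0,a(E\setminus F))$, and the property follows from the degree bound for $\Omega(N\setminus F)$. Taking all weights equal to one proves the second assertion. ∎

## References

1. M. Alizadeh, A. Goodarzi and S. Yassemi, *M-shellability of discrete polymatroids*, arXiv:1012.1075.
2. J. Browder, *Shellable complexes from multicomplexes*, arXiv preprint, December 2008.
3. M. K. Chari, *Two decompositions in topological combinatorics with applications to matroid complexes*, Trans. Amer. Math. Soc. 349 (1997), 3925–3943.
4. A. Constantinescu, T. Kahle and M. Varbaro, *Generic and special constructions of pure O-sequences*, arXiv:1212.3426.
5. J. A. De Loera, Y. Kemper and S. Klee, *h-vectors of small matroid complexes*, Electron. J. Combin. 19(1) (2012), P14.
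6. A. W. Hales and E. G. Straus, *Projective colorings*, Pacific J. Math. 99 (1982), 31–43.
7. S. Klee and J. A. Samper, *Lexicographic shellability, matroids and pure order ideals*, arXiv:1406.1951.
8. C. Merino, *The chip firing game and matroid complexes*, Discrete Math. Theor. Comput. Sci. Proc. AA (2001), 245–256.
9. S. Oh, *Relaxed coparking functions and Stanley's conjecture for matroid h-vectors*, arXiv:2609.17446.
10. R. P. Stanley, *Cohen–Macaulay complexes*, in Higher Combinatorics, Reidel, 1977, 51–62.
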